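\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Lyapunov exponents in adiabatic resonance multiplets of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximum Lyapunov exponent of the motion in a multiplet of $N$ equally-sized equally-spaced resonances is calculated in the limit of small adiabaticity parameter $\lambda$. The perturbation frequency is given a noise that vanishes with $\lambda$, and the chaotic zone is closed by an area-preserving wall. For every $N$, the mean exponent per period is proved to tend to an explicit integral, which has no fitted constants. At large $N$ this limit is asymptotic to $1.669\ldots\sqrt N$ times its value for the doublet. The standard map (the ``infinitet'') is therefore not an upper limit for finite multiplets, as has been supposed. It is overtaken at a sharp threshold $N\propto\ln^2(1/\lambda)$, and the ratio of the exponents can be arbitrarily large. An upper bound of order $\sqrt N$ is also proved without the noise and the wall.
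\end{abstract}

\section{Introduction}

The maximum Lyapunov exponent $L$ sets the time $T_{\rm L}=1/L$ over which a chaotic orbit can be predicted. In celestial mechanics and plasma physics, chaos often comes from a multiplet of $N$ interacting resonances of comparable strength. One then wants to know how $L$ depends on $N$ and on the adiabaticity parameter $\lambda$, the spacing of the resonances divided by the frequency of small oscillations in one of them \cite{C79}.

Shevchenko \cite{S14} gave approximate formulas for the doublet, the triplet and the infinitet ($N=2,3,\infty$). For the other multiplets no theory was available at small $\lambda$. He concluded from computations that, at any $\lambda$, the exponent is least in the doublet and greatest in the infinitet. In \cite{S24} the standard map is accordingly proposed as an upper limit for all multiplets.

In this article, we solve the adiabatic problem for arbitrary $N$ in the presence of a vanishing noise. We prove that $T_{\rm L}\simeq T_{\rm pert}/\Lambda_N$, where $T_{\rm pert}$ is the perturbation period and $\Lambda_N$ is an explicit number (Theorem~\ref{t1}). At large $N$, $\Lambda_N\simeq1.669\sqrt N\,\Lambda_2$ (Theorem~\ref{t2}). This determines when a finite multiplet overtakes the infinitet (Section~\ref{s:versus}).

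The noise plays the part of the random phase assumption behind Chirikov's formula $\ln(K/2)$ for the standard map. Our lower bounds depend on it. For the strictly periodic system we prove only the upper bound of the same order (Theorem~\ref{t3}).

\section{Resonance multiplets}
\label{s:model}

We take the frequency of small oscillations in a single resonance as the unit. All resonances have the same phase, as in the Hamiltonian of the standard map:
\begin{equation}
H=\frac{p^2}{2}-\sum_{k=1}^N\cos\Big(\phi-\big(k-\tfrac{N+1}{2}\big)\tau\Big)
=\frac{p^2}{2}-A(\tau)\cos\phi,\qquad A=\frac{\sin(N\tau/2)}{\sin(\tau/2)} .
\label{ham}
\end{equation}
Without noise, $\tau=\lambda t$ and $T_{\rm pert}=2\pi/\lambda$. Dots denote $d/dt$ and primes $d/d\tau$.

The zeros $2\pi j/N$, $j=1,\dots,N-1$, of $A$ divide a period into $N-1$ \emph{lobes}. In a lobe where $A<0$ we shift $\phi$ by $\pi$, so that only $f=|A|$ enters. Since $f=\prod_j|2\sin(\tau/2-\pi j/N)|$, we have $(\ln f)''\le-1/4$. Thus $f$ has one maximum $\alpha_j$ in each lobe, and $1\le\alpha_j\le N$. The main lobe, around $\tau=0$, has height $N$.

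At small $\lambda$, the chaotic zone is the region swept by the pulsating separatrix \cite{EE91}. At the zeros of $A$ it is the strip
$$
Z=\{|p|\le p_*\},\qquad p_*=4\sqrt N/\pi .
$$
In systems of this kind the zone typically contains stability islands whose total area does not vanish with $\lambda$ \cite{NST97}. We remove them by letting the frequency fluctuate slightly:
\begin{equation}
\dot\tau=\frac{\lambda}{w(\tau)},\qquad
w=1+\sigma\sum_{k\in\mathbb Z}r_k\chi_k(\tau),\qquad \sigma=\lambda^\beta .
\label{noise}
\end{equation}
Here $\beta>0$ is fixed, and the $r_k$ are independent and uniform on $[-1,1]$. Further, $\chi_k=\chi(\tau/\Delta-k)$ and $\Delta=2\pi/(N\lceil1/\sigma\rceil)$, where $\chi\ge0$ is a fixed nonzero smooth function supported in $(0,1)$. We shall always have $N\sigma\ll1$, so the resonances move by much less than their spacing.

The noise also destroys the invariant curves that bound the chaotic zone, and we replace them by a wall. Let $F$ be the area-preserving map across a lobe. A point that arrives in $F(Z)\setminus Z$ is moved to a uniformly random point of $Z\setminus F(Z)$, with its tangent vector unchanged. The uniform distribution on $Z$ is then preserved for every realization of the $r_k$.

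Let $\mathcal D_n$ be the product of the tangent maps over $n$ periods. By the subadditive ergodic theorem, $n^{-1}\ln\|\mathcal D_n\|$ converges almost surely, and the mean of the limit is
\begin{equation}
\Lambda=\lim_{n\to\infty}n^{-1}\,\mathbb E\ln\|\mathcal D_n\| .
\label{Lam}
\end{equation}
The mean maximum Lyapunov exponent per unit time is $L=\Lambda/T_{\rm pert}$. Below, $C$ and $c$ denote positive constants, which may depend only on $\chi$.

\section{The frozen pendulum}

Fix $\tau$, and let $h=p^2/2-f(1+\cos\phi)$ be the energy measured from the separatrix. A \emph{turn} is the motion between successive passages through $\phi=0\bmod2\pi$; it is one rotation or half a libration. For one turn put
$$
J=\int p\,d\phi,\qquad T=\frac{\partial J}{\partial h}=\int dt,\qquad
\Theta=\frac{\partial J}{\partial\tau}=f'\int(1+\cos\phi)\,dt .
$$
At $f=0$ one has $J=2\pi|p|$. Near the separatrix, up to terms $O(h\ln|h|)$,
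\begin{equation}
J=8\sqrt f,\qquad T=f^{-1/2}\ln\frac{32f}{|h|},\qquad \Theta=4f'f^{-1/2}.
\label{near}
\end{equation}

Let $\nu=1/T$. By scaling, the twist $\mu=\partial\nu/\partial J$ depends only on $z=J/(8\sqrt f)$. In terms of the complete elliptic integrals $\mathbf K(k)$ and $\mathbf E(k)$, with $\bar k^2=1-k^2$,
\begin{equation}
\begin{aligned}
z&=\mathbf E-\bar k^2\mathbf K<1, & \mu&=-\frac{\mathbf E-\bar k^2\mathbf K}{16k^2\bar k^2\mathbf K^3} &&\text{(libration)},\\
z&=\mathbf E/k>1, & \mu&=\frac{\mathbf E}{16\bar k^2\mathbf K^3} &&\text{(rotation)}.
\end{aligned}
\label{mu}
\end{equation}
In particular $|\mu|\ge c$. The singularity at $z=1$ is integrable, because $\mu\,dz=d\nu/8$ at $f=1$.

We call $0$ and the numbers $8\sqrt{\alpha_j}$ the \emph{critical actions}. An orbit with a noncritical action $J<8\sqrt N$ crosses the separatrix twice in each lobe with $8\sqrt{\alpha_j}>J$. Let $\tau_1<\dots<\tau_s$ be the solutions of $8\sqrt{f(\tau)}=J$ in one period, continued periodically. The intervals between them are called \emph{legs}. Define
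\begin{equation}
a_l=4\pi\left|\frac{f'(\tau_l)}{f(\tau_l)}\right|,\qquad
b_l=\int_{\tau_l}^{\tau_{l+1}}\mu\Big(\frac{J}{8\sqrt{f(\tau)}}\Big)\,d\tau ,
\label{ab}
\end{equation}
and put
$$
R(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad S(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix}.
$$

\begin{lemma}
\label{l:bounds}
Let $J$ be at distance at least $d\le1$ from the critical actions. Then $a_l$, $|b_l|$, $f(\tau_l)$, and the distances from $\tau_l$ to the other crossings and to the zeros of $A$ lie between $(d/N)^C$ and $(N/d)^C$. The derivatives of $a_l$ and $b_l$ in $J$ are at most $(N/d)^C$ in modulus.
\end{lemma}

\begin{proof}
At a crossing, $f\ge d^2/64$ and $\ln(\alpha_j/f)\ge cd/\sqrt N$. Concavity of $\ln f$ gives $|f'/f|\ge cd/\sqrt N$. Also $|f'|\le N^2$ and $|f''|\le N^3$. This proves the statements on $a_l$ and on the distances. The lower bound on $|b_l|$ follows because $\mu$ keeps its sign on a leg.

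Near each end of a leg, take $z$ as the integration variable. The integrand becomes the fixed integrable function $\mu(z)$ times $|d\tau/dz|=2f/(z|f'|)$. This factor and its $J$-derivative are at most $(N/d)^C$. On the rest of the leg $|z-1|\ge(d/N)^C$, and the integrand and its $J$-derivative obey the same bound.
\end{proof}

\section{The tangent map of a slow crossing}

The jump of the adiabatic invariant at a separatrix is proportional to $\ln|2\sin\pi\xi|$, where $\xi$ is a pseudo-phase \cite{T78,CET86,N86}. Maps built from such jumps were studied in \cite{NST97,CV00}, and the cotangent below is the derivative of this known jump. We need error estimates for the tangent map that are uniform in $N$, so we derive it directly.

Let $M$ be a large constant, and set
$$
\kappa=\sigma^{1/4},\qquad \eta=\sigma^{1/M},\qquad N\le\eta^{-1/M}.
$$
The symbol $O_*(x)$ stands for a quantity bounded by $\eta^{-C}|x|$, with $C$ independent of $M$ and $\beta$. It absorbs powers of $N$ and of $\ln(1/\lambda)$. We take $M$ large and $\beta$ small, and then let $\lambda\to0$. A \emph{block} consists of $n_0=\lceil1/\eta\rceil$ periods and starts at a zero of $A$.

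\begin{proposition}
\label{p:cross}
Let an orbit start a block with $|p|\le2p_*$, and let $J_0=2\pi|p|$ be at distance at least $\eta$ from the critical actions. Evaluate $a_l$ and $b_l$ at $J_0$. One can attach to each crossing a pseudo-phase $\xi_l$, and coordinates $v_l=(x,y)$ of the tangent vector after it, such that the following holds as long as all $|\xi_l|\ge\kappa$.

{\rm(a)} $J=J_0+O_*(\sigma)$. In particular, an orbit starting in $Z$ does not meet the wall.

{\rm(b)} $v_{l+1}=\big[R(\pm a_{l+1}\cot\pi\xi_{l+1})\,S(b_l)+O_*(\sigma/\kappa^2)\big]v_l$, where the sign is that of $-f'(\tau_{l+1})$.

{\rm(c)} Given the past up to the end of the preceding crossing (or the start of the block), the next pseudo-phase is uniform on $(-\frac12,\frac12)$, up to $O_*(\sigma)$ in total variation.

{\rm(d)} The linear maps from the initial $(\delta\phi,\delta p)$ to the first $v_l$, and from the last $v_l$ to the final $(\delta\phi,\delta p)$, have norms at most $\lambda^{-C}$, and so do their inverses. If there are no crossings, this bound holds for the whole block.

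Statements {\rm(a)}, {\rm(b)} and {\rm(d)} also hold for $w\equiv1$.
\end{proposition}

The proof takes up Subsections \ref{ss:var}--\ref{ss:phase}. We record the orbit by the values of $(\tau,h)$ on the section $\phi=0$. The sign of $p$ is immaterial, by the symmetry $(\phi,p)\to(-\phi,-p)$.

\subsection{Variational equations}
\label{ss:var}

For a tangent vector $(\delta\phi,\delta p)$ put
$$
D=p^2+f\sin^2\phi,\qquad U=\lambda\,\frac{p\,\delta\phi-\sin\phi\,\delta p}{D},
$$
$$
W=p\,\delta p+f\sin\phi\,\delta\phi+\lambda^{-1}\dot f(1+\cos\phi)U .
$$
On the section, $W=\delta h$ and $U=-w\,\delta\tau$. Differentiation with $\delta\dot\phi=\delta p$ and $\delta\dot p=-f\cos\phi\,\delta\phi$ gives the exact equations
\begin{equation}
\begin{aligned}
\dot U&=\lambda qW-\dot f\,GU,\\
\dot W&=\dot f\,GW+\lambda^{-1}(1+\cos\phi)\big[\ddot f-\dot f^2(g+G)\big]U,
\end{aligned}
\label{UW}
\end{equation}
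where
$$
q=\frac{(1-\cos\phi)(p^2-f\sin^2\phi)}{D^2},\qquad g=\frac{\sin^2\phi}{D},\qquad G=\frac{2p^2\sin^2\phi}{D^2}.
$$
Here $0\le g,G\le1/f$ and $|q|\le2/D$. Since $|w'|\le CN$, we have $|\dot f|\le C\lambda N^2$ and $|\ddot f|\le C\lambda^2N^3$. Thus $q$ is the only coefficient that is singular at the saddle.

\subsection{Motion between the crossings}
\label{ss:outer}

Let $|h|\ge\sigma/2$ and $J\ge\eta/2$. Then $T^{\pm1}=O_*(1)$, $\sqrt f\,T\le C\ln(1/\sigma)$, and $|p|\ge J/2\pi$ on the section. Hence the linearized flow over one turn has norm at most $\sigma^{-C}$. By variation of constants, the same bound holds for the derivatives of the return map up to third order in $\tau$, $h$, $\lambda$ and any one $r_k$. Here $\lambda$ is treated as a free parameter, with $w$ fixed.

We have $\dot h=-\dot f(1+\cos\phi)$. To first order in $\lambda$, a turn therefore adds $\lambda T/w$ to $\tau$ and $-\lambda\Theta/w$ to $h$. Fix $\tau^\circ$ in this part of the leg, and put
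$$
\psi=\int_{\tau^\circ}^{\tau}w\,\nu(J,\tilde\tau)\,d\tilde\tau .
$$
By Taylor's formula, the return map is
$$
(\psi,J)\mapsto(\psi+\lambda,J)+O(\lambda^2\sigma^{-C}),
$$
and the remainder may be differentiated once in $\psi$, $J$ and $r_k$. At a zero of $A$ the section is moved by $\pi$. The corresponding half-turn is the identity up to $O(\lambda\sigma^{-C})$ in the same sense.

A block has $O_*(1/\lambda)$ turns, so the accumulated errors are $O(\lambda\sigma^{-C})$. This is below $\sigma^4$ if $\beta$ is small. To this accuracy, $J$, $\delta J$ and $\delta\psi$ are constant along the leg. Now $\delta\psi=w\nu\,\delta\tau+\delta J\int w\mu\,d\tau$. Therefore the vector
\begin{equation}
(u,y)=(-\delta\tau/T,\ \delta J)
\label{uy}
\end{equation}
is transformed by $S(\int\mu\,d\tau)+O_*(\sigma)$.

\subsection{The crossing}
\label{ss:inner}

The crossing near $\tau_l$ begins at the first passage through the section with $|h|<\sigma$. It ends at the next passage with $|h|\ge\sigma$. Put $\Theta_0=4f'/\sqrt f$ at $\tau_l$. We make the estimates assuming $\tau-\tau_l=O_*(\sigma)$. They yield $O_*(\sigma/\lambda)$ turns of duration $O_*(1)$ each, which justifies the assumption by the usual continuity argument.

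\emph{Energies.} Put $Y=-p\sin\phi$. We have the identities
\begin{equation}
\begin{gathered}
\dot Y=D-p^2(1+\cos\phi),\qquad p^2-f\sin^2\phi=2h+f(1+\cos\phi)^2,\\
D^2=(p^2-f\sin^2\phi)^2+4fY^2 .
\end{gathered}
\label{ident}
\end{equation}
Near the saddle, $1+\cos\phi\le D/f$. Hence $\dot Y=D(1+O_*(D))$ and $dh/dY=O_*(\lambda)$ there. The moment $Y=0$ near the saddle divides a turn into halves.

Where $f(1+\cos\phi)\ge10\sigma$, we use $dt=d\phi/|p|$ and $p^2=2f(1+\cos\phi)+O(\sigma)$. On the rest of the turn $Y=O_*(\sigma)$, so $h$ changes there by $O_*(\lambda\sigma)$. Each half-turn thus changes $h$ by
$$
-\dot f\Big(f^{-1/2}\!\int_0^\pi\cos\frac\phi2\,d\phi+O_*(\sigma)\Big)=-\frac{\lambda\Theta_0}{2}\big(1+O_*(\sigma)\big).
$$
At the first passage through the section with $h/(\lambda\Theta_0)\le1$, define
\begin{equation}
\xi=\frac{h}{\lambda\Theta_0}-\frac12 .
\label{xi}
\end{equation}
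The values of $h$ at the midpoints of the turns are then
\begin{equation}
h_m=\lambda\Theta_0\big[\xi-m+O_*(\sigma)(1+|m|)\big],\qquad -m_1\le m\le m_2,
\label{hm}
\end{equation}
where $m_1$ and $m_2$ both equal $\sigma(\lambda|\Theta_0|)^{-1}(1+O_*(\sigma))$. If $|\xi|\ge\kappa$, then $|h_m|\ge\eta^C\lambda\kappa$.

\emph{One turn.} Take a neighbourhood $|\phi-\pi|\le\eta^{C}$ in which the terms $O_*(D)$ are small. Outside it, $q$ and the time spent are $O_*(1)$. Inside it, (\ref{ident}) gives $q=4h/D^2+O_*(1)$ and $h=h_m+O_*(\lambda Y)$. It also gives $D\ge\eta^C(|h_m|+|Y|)$, so the time $\int dY/\dot Y$ is $O_*(1)$. With $f$ taken at the midpoint, it follows that
$$
D=2(h_m^2+fY^2)^{1/2}\big(1+O_*(\lambda+D)\big).
$$
Changing the integration variable to $Y$, we find
\begin{equation}
\begin{aligned}
\int q\,dt&=\int_{-\infty}^{\infty}\frac{h_m\,dY}{2(h_m^2+fY^2)^{3/2}}+O_*\Big(1+\frac{\lambda}{|h_m|}\Big)
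=\frac{1+O_*(\lambda)}{\sqrt f\,h_m}+O_*(1),\\
\int|q|\,dt&=O_*(1/|h_m|).
\end{aligned}
\label{intq}
\end{equation}

\emph{The whole crossing.} We sum over $m$, using (\ref{hm}) and the symmetric sum $\sum_m(\xi-m)^{-1}=\pi\cot\pi\xi$. This gives
$$
\lambda\int q\,dt=\frac{\pi\cot\pi\xi}{\sqrt f\,\Theta_0}+O_*(\sigma/\kappa^2),\qquad \lambda\int|q|\,dt=O_*(1/\kappa).
$$
All other coefficients in (\ref{UW}) are $O_*(\lambda)$, and they act for a time $O_*(\sigma/\lambda)$. For an initial vector of unit norm, therefore,
$$
\sup|W|\le1+O_*(\sigma)\sup(|U|+|W|),\qquad \sup|U|\le2+O_*(1/\kappa)\sup|W| .
$$
It follows that $U=O_*(1/\kappa)$ and that $W$ is constant up to $O_*(\sigma/\kappa)$. Up to $O_*(\sigma/\kappa^2)$, the crossing thus acts as
\begin{equation}
\delta h\mapsto\delta h,\qquad \delta\tau\mapsto\delta\tau-\frac{\pi\cot\pi\xi}{\sqrt f\,\Theta_0}\,\delta h .
\label{jump}
\end{equation}

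\emph{Matching.} Let $\tau_\mp$ be the phases at the entrance and the exit. By (\ref{near}), the values of $T$ at these points agree up to $O_*(\sigma)$. Along a curve $J={\rm const}$ we have $d\tau=-T\,dh/\Theta$, and so $\mu\,d\tau=-d\nu/\Theta+O_*(1)\,dh$. Consequently
$$
\int_{\tau_-}^{\tau_l}\mu\,d\tau=\frac1{\Theta_0T}+O_*(\sigma),\qquad
\int_{\tau_l}^{\tau_+}\mu\,d\tau=-\frac1{\Theta_0T}+O_*(\sigma),
$$
where each integral uses the action of its own leg and the corresponding $\tau_l$.

At both ends put $x=u+y/(\Theta_0T)$. By Subsection \ref{ss:outer} and Lemma~\ref{l:bounds}, the vector $(x,y)$ is carried from one exit to the next entrance by $S(b_l)+O_*(\sigma)$. Since $y=\Theta\,\delta\tau+T\,\delta h$, we have $x=\delta h/\Theta_0$ up to $O_*(\sigma)$ times the norm of the vector. Then (\ref{jump}) becomes
$$
x\mapsto x,\qquad y\mapsto y-4\pi(f'/f)\cot(\pi\xi)\,x .
$$
This proves (b).

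By (\ref{near}), each crossing changes $J$ by $O_*(\sigma)$. A block has $O_*(1)$ crossings, so (a) follows by induction. At the ends of a block $D=p^2\ge c\eta^2$, and all the changes of coordinates used above are bounded by powers of $1/\lambda$ in both directions. This gives (d).

\subsection{Distribution of the pseudo-phase}
\label{ss:phase}

By Lemma~\ref{l:bounds}, the part of a leg that precedes a crossing is much longer than $\Delta$ and than the crossing itself. Choose a bump $\chi_k$ in its middle, and fix all the noise except $r_k$. The past does not depend on $r_k$.

Take $\tau^\circ$ before the bump. By Subsection \ref{ss:outer}, the derivatives of $\psi$ and $J$ in $r_k$, at a given passage, are $O(\sigma^4)$. After the bump, the derivative of the orbit in $r_k$ is therefore a tangent vector with
$$
(u,y)=u_0\big(1+O_*(\sigma),\ O_*(\sigma)\big),\qquad u_0=\sigma\int\chi_k\,\nu(J_0,\tau)\,d\tau\ge\eta^C\sigma^2 .
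$$
The passage that defines $\xi$ is preceded only by turns with $m<0$. For these, the estimates of Subsection \ref{ss:inner} hold with $\kappa$ replaced by a constant. Hence
$$
\frac{\partial\xi}{\partial r_k}=\frac{u_0}{\lambda}\big(1+O_*(\sigma)\big).
$$
As $r_k$ runs over $[-1,1]$, $\xi$ sweeps the interval $(-\frac12+O_*(\sigma),\frac12]$ at this almost constant speed. It does so about $2u_0/\lambda\gg1/\sigma$ times. This proves (c) and completes the proof of Proposition~\ref{p:cross}.

\subsection{Exceptional orbits}

The orbits not covered by Proposition~\ref{p:cross} are rare, but their stretching could be large. The next lemma shows that they are negligible.

\begin{lemma}
\label{l:rare}
Suppose that, given the noise, the point at the start of a lobe has density at most $1/|Z|$ and lies in $|p|\le2p_*$. For any $\theta\in[\lambda,1]$ and any event $B$ of probability at most $\theta^2$,
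$$
\mathbb E\big[1_B\ln\|DF\|\big]\le\big(N\ln(1/\lambda)\big)^C\theta .
$$
\end{lemma}

\begin{proof}
The first and the last unit of time in the lobe change $\ln\|DF\|$ by $O(1)$. In between, $f\ge c\lambda$ and $\int d\tau/f\le C\ln(1/\lambda)$. The energy equation gives $|p|\le N^C$.

An orbit that reaches $D<\lambda^{10}$ in this interval comes within $C\lambda^{9/2}$ of an equilibrium. It stays within a comparable distance for a time $1/N$. Sampling at times $1/N$ apart, we see that such orbits have area at most $CN\lambda^8$. Since always $\ln\|DF\|\le CN/\lambda$, they contribute less than $\lambda$.

On the other orbits we use the norm $\theta|U|+|W|$. Changing to it and back costs $C\ln(1/\lambda)$. By (\ref{UW}),
$$
\ln\|DF\|\le\frac{CN^4\ln(1/\lambda)}{\theta}+C\theta\int\frac{d\tau}{D}.
$$
Moreover,
$$
\iint_{D\ge\lambda^{10}}\frac{d\phi\,dp}{D}\le Cf^{-1/2}\ln(1/\lambda),\qquad \int f^{-1/2}d\tau\le C .
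$$
By area preservation, the mean of $\int d\tau/D$ over these orbits is at most $C\ln(1/\lambda)$. Multiplying by $1_B$ and averaging completes the proof.
\end{proof}

\section{Analytical formulas for the Lyapunov exponents}

Two estimates have been used for the adiabatic triplet. Murray and Holman \cite{MH97} take $LT_{\rm pert}$ to grow like $\ln(1/\lambda)$. The separatrix map formulas of \cite{S08,S14} make it decrease like $1/\ln\ln(1/\lambda)$. We shall find a finite positive limit.

For the standard map, Blumenthal, Xue and Young \cite{BXY17} proved logarithmic growth of the exponent under very weak noise. Without noise, positivity was proved in \cite{O26} and logarithmic growth in \cite{Sl26}. These works rely on a large stretching at each step. A slow crossing stretches only by a factor of order one, so we use a different property. If $\xi$ is uniform, then $\cot\pi\xi$ has the Cauchy distribution. The averaging can then be done exactly, as in Lloyd's model of a disordered chain \cite{L69,Th72}.

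\subsection{Slow chaos. Arbitrary multiplet}

Define the complex matrix
\begin{equation}
\mathcal M(J)=S(b_s)R(ia_s)\cdots S(b_1)R(ia_1),
\label{mono}
\end{equation}
with $a_l$ and $b_l$ given by (\ref{mu}) and (\ref{ab}). Let $\gamma(J)$ be the logarithm of its spectral radius, and put
\begin{equation}
\Lambda_N=\frac1{8\sqrt N}\int_0^{8\sqrt N}\gamma(J)\,dJ,\qquad
\gamma=\operatorname{Re}\operatorname{arcosh}\big(\tfrac12\operatorname{tr}\mathcal M\big).
\label{main}
\end{equation}

\begin{theorem}
\label{t1}
There is a constant $c>0$ with the following property. For any fixed $\beta\in(0,c]$, all sufficiently small $\lambda$, and all $2\le N\le\sigma^{-c}$,
$$
|\Lambda-\Lambda_N|\le\sigma^c .
$$
Moreover, $0<\Lambda_N<\infty$.
\end{theorem}

\begin{proof}
\emph{Exact averaging.} For $\im\zeta>0$, define a Euclidean norm on the real vectors $v=(x,y)$ by
$$
|v|_\zeta=\frac{|y-\zeta x|}{\sqrt{\im\zeta}} .
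$$
Then $|S(b)v|_\zeta=|v|_{\zeta/(1-b\zeta)}$. For a Cauchy variable $X$, Poisson's formula gives $\mathbb E\ln|X-\zeta|=\ln|\zeta+i|$. Hence, for every $v\ne0$ and $a>0$,
\begin{equation}
\int_{-1/2}^{1/2}\ln\big|R(\pm a\cot\pi\xi)v\big|_\zeta\,d\xi=\ln|v|_{\zeta+ia}+\frac12\ln\Big(1+\frac a{\im\zeta}\Big).
\label{lloyd}
\end{equation}

Consider the recursion
\begin{equation}
\zeta_l=\frac{\zeta_{l+1}+ia_{l+1}}{1-b_l(\zeta_{l+1}+ia_{l+1})}.
\label{rec}
\end{equation}
One step maps the upper half-plane onto a disc of diameter $1/(a_{l+1}b_l^2)$, tangent to the real axis at $-1/b_l$. Therefore
\begin{equation}
\begin{gathered}
\im\zeta_l\le\frac1{a_{l+1}b_l^2},\qquad |\zeta_l|\le\frac1{|b_l|}+\frac1{a_{l+1}b_l^2},\\
\im\zeta_l\ge\frac{a_{l+1}}{\big(1+|b_l|(|\zeta_{l+1}|+a_{l+1})\big)^2}.
\end{gathered}
\label{zb}
\end{equation}
Two steps thus map the half-plane into a compact subset of it. By the Schwarz lemma, (\ref{rec}) has a unique periodic solution.

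The row $(-\zeta_l,1)$ is a left eigenvector of a cyclic rearrangement of the complex conjugate of (\ref{mono}). Its eigenvalue is $\prod_l\big(1-b_l(\zeta_{l+1}+ia_{l+1})\big)$. Taking imaginary parts in (\ref{rec}), we see that the squared modulus of this eigenvalue is $\prod_l(1+a_l/\im\zeta_l)>1$. So
\begin{equation}
\gamma=\frac12\sum_{l=1}^s\ln\Big(1+\frac{a_l}{\im\zeta_l}\Big)\ \ge\ \frac12\sum_{l=1}^s\ln\big(1+a_la_{l+1}b_l^2\big)>0 .
\label{gsum}
\end{equation}
By (\ref{zb}) and Lemma~\ref{l:bounds}, each term of the first sum is at most $C\ln(N/d)$. Hence $\gamma$ is integrable and $0<\Lambda_N<\infty$.

\emph{One block.} For a unimodular matrix $\mathcal D$, the mean of $\ln|\mathcal Dv|$ over unit vectors differs from $\ln\|\mathcal D\|$ by at most $\ln2$. In (\ref{Lam}) we may therefore follow one tangent vector, whose initial direction is uniform. At the start of each block the point is uniform in $Z$, and the point and the vector are independent of the noise in that block. Let $\Gamma$ be the increment of the logarithm of the vector's length over the block.

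Suppose that $J_0$ is at distance at least $\eta$ from the critical actions. By (\ref{zb}), the norms $|\cdot|_{\zeta_l}$ taken at $J_0$ are equivalent to the usual norm within factors $O_*(1)$. The matrices in Proposition~\ref{p:cross}(b) have inverses of norm $O_*(1/\kappa)$, so their relative error is $O_*(\sigma/\kappa^3)=O_*(\kappa)$.

Stop the orbit at the first crossing with $|\xi|<\kappa$. By Proposition~\ref{p:cross}(c), this happens in the block with probability $O_*(\kappa)$. Before the stop, (b), (c), (\ref{lloyd}) and (\ref{rec}) give
$$
\mathbb E\Big[1_{|\xi_{l+1}|\ge\kappa}\ln\frac{|v_{l+1}|_{\zeta_{l+1}}}{|v_l|_{\zeta_l}}\ \Big|\ \text{past}\Big]
=\frac12\ln\Big(1+\frac{a_{l+1}}{\im\zeta_{l+1}}\Big)+O_*(\kappa),
$$
whatever the direction of $v_l$. We sum over the block and use (d). The partial sums are $O_*(1)$, so discarding the stopped orbits changes the mean by $O_*(\kappa)$. Thus
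$$
\mathbb E\big[\Gamma\,1_{\text{no stop}}\mid J_0\big]=n_0\gamma(J_0)+O(\ln(1/\lambda))+O_*(\kappa).
$$

The event that $J_0$ is within $\eta$ of a critical action, or that the orbit is stopped, has probability at most $CN\eta$. On this event we bound $|\Gamma|$ by the sum of $\ln\|DF\|$ over the lobes and apply Lemma~\ref{l:rare}. The excluded actions contribute at most $CN^2\eta\ln(N/\eta)$ to (\ref{main}). Altogether,
$$
\big|n_0^{-1}\mathbb E\Gamma-\Lambda_N\big|\le\big(N\ln(1/\lambda)\big)^C\eta^{1/2}\le\eta^{1/3}
$$
if $M$ is large. This holds for every block, so it holds for $\Lambda$. It remains to take $c\le M^{-2}$ small enough for the restriction on $\beta$.
\end{proof}

The limit $\Lambda_N$ depends neither on the size nor on the shape of the noise. Formula (\ref{main}) covers, in particular, the septet, which was left open in \cite{S14}.

\subsection{Slow chaos. Resonance doublet}

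After a shift of $\tau$, the doublet has the single lobe $f=2\sin(\tau/2)$. Put $z=J/(8\sqrt2)$ and $\sin(\tau_*/2)=z^2$. Both crossings have $a=2\pi\sqrt{1-z^4}/z^2$. The twists in rotation and in libration are $b_+$ and $-b_-$, where
$$
b_+=2\int_0^{\tau_*}\mu\Big(\frac z{\sqrt{\sin(\tau/2)}}\Big)d\tau,\qquad
b_-=2\int_{\tau_*}^{\pi}\Big|\mu\Big(\frac z{\sqrt{\sin(\tau/2)}}\Big)\Big|d\tau .
$$
Multiplying the four matrices in (\ref{mono}), we obtain
\begin{equation}
\Lambda_2=\int_0^1\gamma_2(z)\,dz,\qquad
\gamma_2=\operatorname{Re}\operatorname{arcosh}\Big(1+\frac{a^2b_+b_-}2+ia(b_+-b_-)\Big).
\label{doublet}
\end{equation}

\subsection{Slow chaos. Supermultiplets}

Most lobes of a large multiplet are nearly rescaled copies of the doublet's lobe. This leads to a simple law.

\begin{theorem}
\label{t2}
As $N\to\infty$,
$$
\frac{\Lambda_N}{\Lambda_2}=(c_*+o(1))\sqrt N,\qquad c_*=\frac{\Gamma(1/4)}{\sqrt\pi\,\Gamma(3/4)}=1.669\ldots,
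$$
where $\Gamma$ is the gamma function.
\end{theorem}

\begin{proof}
Let $g_j(z)$ be the sum of the two terms of (\ref{gsum}) that belong to lobe $j$, at $J=8z\sqrt{\alpha_j}$. Then
\begin{equation}
\Lambda_N=N^{-1/2}\sum_j\sqrt{\alpha_j}\int_0^1g_j(z)\,dz .
\label{lobes}
\end{equation}
Number the lobes from the main one, and let $j_*=\min(j,N-1-j)$. We have $\alpha_j\le CN/(1+j_*)$, and $\alpha_j\sin(\pi j/N)=1+O(1/j_*)$ for $j_*\ge1$.

There are at most $N$ critical actions, so the bound $g_j\le C\ln(N/d)$ gives $\int_0^1g_j^2\,dz\le C\ln^2N$. The lobes with $j_*<\sqrt N$ therefore contribute $O(N^{1/4}\ln N)$ to (\ref{lobes}). By the Cauchy--Schwarz inequality, the ranges $z>1-C/\sqrt N$ of the other lobes contribute no more.

Now let $j_*\ge\sqrt N$ and $z\le1-C/\sqrt N$. The neighbouring lobes are then crossed too. Rescale $\tau$ by $N$ and $f$ by $\alpha_j$. This replaces $(a_l,b_l,\zeta_l)$ by $(a_l/N,Nb_l,\zeta_l/N)$ and leaves $g_j$ unchanged. The rescaled $f$ has bounded derivatives on these lobes. The proof of Lemma~\ref{l:bounds} now shows that $a_l/N$, $N|b_l|$ and their inverses are at most $C(z(1-z))^{-C}$. By (\ref{zb}),
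$$
g_j(z)\le C\ln\frac1{z(1-z)},
$$
which is an integrable bound independent of $j$ and $N$.

On any fixed number of adjacent lobes, the rescaled $f$ tends to $|\sin(\tau/2)|$ with its derivatives, uniformly in $j$. For fixed $z$, the rescaled $a_l$ and $b_l$ thus tend to those of the doublet. The doublet's recursion (\ref{rec}) over one lobe maps the half-plane into a compact subset, so its iterates converge uniformly to its fixed point. Hence the rescaled $\zeta_l$ converge as well, and $g_j(z)\to\gamma_2(z)$. By dominated convergence, $\int g_j\,dz\to\Lambda_2$ uniformly in $j$. Finally,
$$
\frac1N\sum_j\sqrt{\alpha_j}\to\frac1\pi\int_0^\pi\frac{du}{\sqrt{\sin u}}=c_* .\qedhere
$$
\end{proof}

\subsection{The multiplet without noise}

Let $\tau=\lambda t$, and remove the wall. Let $Z_0$ be the set of initial points whose orbits have $|p|\le2p_*$ at all zeros of $A$. Let $\Lambda^0(\phi,p)$ be the maximum Lyapunov exponent per period.

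\begin{theorem}
\label{t3}
For all sufficiently small $\lambda$ and all $2\le N\le\lambda^{-c}$,
$$
\frac1{|Z|}\int_{Z_0}\Lambda^0\,d\phi\,dp\le C\sqrt N .
$$
\end{theorem}

\begin{proof}
Fix a small $\beta$, and keep $\sigma=\lambda^\beta$ only as the width of the crossings. The set $Z_0$ is invariant. By subadditivity, it is enough to bound the mean of $n_0^{-1}\ln\|\mathcal D_{n_0}\|$ over it.

We replace Proposition~\ref{p:cross}(c) by area preservation. At the passage that defines $\xi$, put $\tilde\xi=h/(\lambda\Theta(\tau,0))-\frac12$. Then $\tilde\xi=\xi+O_*(\sigma)$. The invariant area on the section is $dt\,dh=|\Theta(\tau,0)|\,d\tau\,d\tilde\xi$, and the integral of $|\Theta(\tau,0)|$ over lobe $j$ is $16\sqrt{\alpha_j}$. The orbits that cross in this lobe with $\tilde\xi$ in a set $E$ therefore have area at most $32\sqrt{\alpha_j}\,|E|$.

It follows that a block is stopped with probability $O_*(\kappa)$. As before, Lemma~\ref{l:rare} disposes of the stopped orbits and of the nearly critical actions. On the remaining orbits we use the coordinates $(Nx,y)$. Proposition~\ref{p:cross}(b),(d) bounds $\ln\|\mathcal D_{n_0}\|$ by $C\ln(1/\lambda)$ plus the sum, over the crossings, of
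$$
C+\ln(1+|\cot\pi\tilde\xi_l|)+\ln(1+a_l/N)+\ln(1+N|b_l|).
$$
By the area bound, the first two terms contribute at most $CN^{-1/2}\sum_j\sqrt{\alpha_j}\le C\sqrt N$ per period to the mean. The last two obey the same estimates as $g_j$ in the proof of Theorem~\ref{t2}, so they also contribute at most $C\sqrt N$.
\end{proof}

In particular, the mean of $LT_{\rm pert}$ in a strictly periodic triplet stays bounded as $\lambda\to0$. It cannot follow a logarithmic law of the kind proposed in \cite{MH97}.

\section{Finite multiplets versus the infinitet}
\label{s:versus}

In the infinitet, $A$ is replaced by $2\pi\sum_k\delta(\tau-2\pi k)$. The motion is given by the standard map with $K=(2\pi/\lambda)^2$. In the variables $(\delta\phi,\,2\pi\,\delta p/\lambda)$, the tangent map over a period is
$$
S(1+O(\sigma))\,R\big(-K(1+O(\sigma))\cos\phi\big).
$$
Its norm is at most $2K$ for small $\lambda$. With or without noise, \emph{every} orbit of the infinitet thus has an exponent per period of at most
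\begin{equation}
\ln 2K=2\ln(1/\lambda)+O(1).
\label{inf}
\end{equation}
Conversely, Slijep\v{c}evi\'c \cite{Sl26} proved that for all sufficiently large $K$ the area mean of the exponent of the standard map without noise is at least $\ln(K+4)-C$. Put
$$
N_{\rm c}=\left(\frac{2\ln(1/\lambda)}{c_*\Lambda_2}\right)^2 .
$$
Comparing these two bounds with Theorems \ref{t1}--\ref{t3} gives the following.

\begin{corollary}
Fix $\epsilon>0$ and $\beta\in(0,c]$, and let $\lambda$ be sufficiently small.

{\rm(i)} If $(1+\epsilon)N_{\rm c}\le N\le\sigma^{-c}$, the mean exponent of the multiplet {\rm(\ref{ham})}, {\rm(\ref{noise})} exceeds the exponent of every orbit of the infinitet. For $N=\lfloor\sigma^{-c}\rfloor$, their ratio is at least a constant times $\lambda^{-\beta c/2}/\ln(1/\lambda)$, which tends to infinity.

{\rm(ii)} If $N\le(1-\epsilon)N_{\rm c}$, the mean exponent of this multiplet is smaller than that of the standard map.

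{\rm(iii)} Without the noise and the wall, the mean in Theorem~\ref{t3} is smaller than that of the standard map for $N\le c\ln^2(1/\lambda)$.
\end{corollary}

The reason for (i) is that the infinitet concentrates the whole modulation into one kick per period. A finite multiplet also has $N-2$ slow side lobes. On average over the chaotic zone, an orbit is captured in a number of them of order $\sqrt N$, and each capture stretches the tangent vector by a factor of order one. There is no conflict with the computations in \cite{S14,S24}, which concern $N\le11$, because $N_{\rm c}$ grows without bound as $\lambda\to0$.

\section{Conclusions}

In this article, the Lyapunov exponent of adiabatic chaos has been calculated for a multiplet of any number of equally-sized equally-spaced resonances, subject to a vanishing frequency noise and confined to its chaotic zone. The Lyapunov time is asymptotic to $T_{\rm pert}/\Lambda_N$, where $\Lambda_N$ is given by (\ref{main}). For large multiplets it is shorter than in the doublet by the factor $1.669\ldots\sqrt N$.

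In this setting, the ordering proposed in \cite{S14,S24} holds only in part. Large multiplets do lie above the doublet. The infinitet lies above the multiplets with $N$ below $N_{\rm c}\propto\ln^2(1/\lambda)$. Larger multiplets, up to a power of $1/\lambda$ in size, exceed it, and by an unbounded factor. The standard map therefore gives no general lower bound for their Lyapunov times.

For the strictly periodic multiplet we have proved the upper bound $C\sqrt N$ per period. A lower bound without noise remains open. The results are asymptotic, and we have not tried to optimize the exponent $c$ that limits the range of $N$.

\end{document}
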